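\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
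\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{int}}
\renewcommand{\epsilon}{\varepsilon}

\title{Persistent multidimensional Rovella-like attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $u\ge2$ we construct, on every closed manifold of dimension at least $u+2$, a smooth flow with an attractor containing a Rovella-like singularity with $u$ expanding eigenvalues. The attractor is the support of a physical measure with $u$ positive Lyapunov exponents and full basin. The bound on the dimension is optimal. The attractor is not robust, but it is persistent in the sense of Rovella: its properties hold for a full density set of parameters in every family transverse to a submanifold of codimension $2u$. No reduction to a one-dimensional map is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

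\section{Introduction and statements of the results}

The attractors of three-dimensional flows which survive all small perturbations are either hyperbolic or of Lorenz type \cite{MPP}. Rovella \cite{Ro} found a weaker form of permanence. He changed the eigenvalues of the equilibrium in the geometric Lorenz flow so that contraction prevails over expansion. The resulting attractor can be destroyed by arbitrarily small perturbations. Yet it is \emph{persistent}: it survives for a full density set of parameters in each two-parameter family transverse to a certain submanifold of vector fields.

Araujo, Castro, Pacifico and Pinheiro \cite{ACPP} posed the problem of finding persistent, non-robust attractors containing an equilibrium with several expanding directions. For each $u\ge2$, their Theorem A gives a vector field in dimension $u+4$ with an attractor containing two equilibria of different indices. This attractor supports a physical measure with $u$ positive exponents, whose basin has positive volume. They obtain persistence only among perturbations which keep a skew-product structure over an interval map, so that Rovella's argument applies. As they point out, most perturbations lose this structure.

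More recently, Araujo and Salgado \cite{AS} gave examples with generalized Rovella-like equilibria, central bundle of any dimension, and physical measures with full basin. These are statements about individual vector fields. In another direction, robust examples in higher dimensions are constructed in \cite{BPV,TS,BKR,ABMR}, and all of them expand volume along the central bundle. We know of no previous proof of persistence, under general perturbations, for a non-robust singular attractor with more than one positive exponent.

Here we give such a proof, in the lowest possible dimension.

Fix integers $u\ge2$ and $m\ge u+2$, and positive numbers $\lambda_0,\dots,\lambda_u,\alpha,\beta$ such that
\begin{equation}\label{eq:spec}
\lambda_0<\beta\qquad\text{and}\qquad \alpha<\lambda_1+\dots+\lambda_u .
\end{equation}

\begin{maintheorem}\label{thm:A}
Every closed $m$-dimensional manifold $M$ carries a $C^\infty$ vector field $X$ with a trapping region $U$ whose maximal invariant set $\Lambda$ has the following properties.
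\begin{enumerate}
\item $\Lambda$ is a singular attractor. Its equilibria are hyperbolic, and all unstable dimensions $1,\dots,u$ occur among them.
\item There is a partially hyperbolic splitting $T_\Lambda M=E^s\oplus E^{cu}$, defined also at the equilibria, with $\dim E^{cu}=u+1$.
\item $\Lambda$ is the support of an ergodic physical measure $\mu$ whose basin has full volume in $U$. This measure has $u$ positive Lyapunov exponents, one zero exponent, and $m-u-1$ negative exponents.
\end{enumerate}
Two of the equilibria, $s_0$ and $s_1$, have eigenvalues along $E^{cu}$ equal to
\[
(\lambda_0,-\beta,\dots,-\beta)\qquad\text{and}\qquad(\lambda_1,\dots,\lambda_u,-\alpha),
\]
respectively. Their remaining eigenvalues equal $-\kappa$, for some $\kappa>\max\{\alpha,\beta\}$.
\end{maintheorem}

The equilibrium $s_0$ is Rovella-like. So is $s_1$ when $\max_{1\le i\le u}\lambda_i<\alpha$, which is compatible with \eqref{eq:spec} because $u\ge2$. The dimension $u+2$ cannot be lowered: the flow direction takes one exponent, and an ergodic hyperbolic measure without negative exponents sits on a repelling orbit. If $u=2$, then $s_0$ and $s_1$ are the only equilibria in $U$. The same can be arranged for every $u$ and every $m\ge u+3$, on a suitable manifold; see Appendix~\ref{app}.

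Our main result describes the unfolding of $X$.

\begin{maintheorem}\label{thm:B}
There are $\eta>0$, a neighborhood $\cU$ of $X$ in $\fX^3(M)$, and $C^1$ submanifolds $\cP^+,\cP^-\subset\cU$ of codimension $u$, which meet transversely along a submanifold $\cP\ni X$, with the following property. Let $(Y_a)_{a\in\RR^\ell}$ be any $C^3$ family with $Y_0\in\cP$ which is transverse at $a=0$ to both $\cP^+$ and $\cP^-$. Then there is a set of parameters $\Omega\ni0$ such that
\begin{enumerate}
\item for $a\in\Omega$, the maximal invariant set of $Y_a$ in $U$ satisfies items (1)--(3) of Theorem~\ref{thm:A};
\item $\Leb(B(0,r)\setminus\Omega)=O(r^{\ell+\eta})$ as $r\to0$;
\item each $a\in\Omega$ is accumulated by parameters whose flow has an attracting periodic orbit in $U$.
\end{enumerate}
In particular, $\Lambda$ is $2u$-dimensionally persistent, and it is not robust, even in the $C^\infty$ topology.
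\end{maintheorem}

We build a new flow, rather than analyze the one in \cite{ACPP}. After quotienting out the stable leaves, its return map is a map $f=g\circ T$ of the torus $\TT^u$. Here $T$ is the passage across a fixed gradient-like flow containing the equilibria, and $g$ is close to multiplication by a large integer $L$. No invariant splitting inside $E^{cu}$ is used, and we make no attempt to follow the shapes of iterated sets.

The point is that the constants associated with $T$ do not depend on $L$. We can therefore lose a bounded factor at each iterate, and work with upper bounds for densities only. This gives an exponential moment estimate for the time spent near the equilibria. A shadowing argument then transfers the estimate from phase space to parameter space.

Parameter exclusion goes back to Jakobson \cite{Ja}, and binding to the critical orbit to Benedicks and Carleson \cite{BC}. Excluding parameters according to the sum of the depths of the returns is in the spirit of Tsujii \cite{Ts}. Large multipliers were used for one-dimensional maps by Wang and Young \cite{WY}. Our use of hyperbolic times follows \cite{ABV}, and the lifting of the measure follows \cite{APPV}. The insertion of $s_1$ is a variant of the construction in \cite{BPV}, and the use of a pair of equilibria like $s_0,s_1$ comes from \cite{ACPP}.

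\subsection{Preliminary definitions and an open question}

We write $\fX^r(M)$ for the space of $C^r$ vector fields and $Y^t$ for the flow of $Y$. An open set $U$ is a \emph{trapping region} if $\overline{Y^t(U)}\subset U$ for all $t>0$. Its maximal invariant set $\Lambda_Y=\bigcap_{t\ge0}Y^t(U)$ is a \emph{singular attractor} if it contains an equilibrium and is the $\omega$-limit set of one of its regular orbits. It is \emph{robust} if the same holds for all nearby vector fields. A splitting $E^s\oplus E^{cu}$ is \emph{partially hyperbolic} if it is invariant and $E^s$ is uniformly contracted and dominated by $E^{cu}$.

The \emph{basin} of an invariant probability $\mu$ is the set of points whose time averages converge weakly to $\mu$, and $\mu$ is \emph{physical} if its basin has positive volume. As in \cite{ACPP}, a hyperbolic saddle is \emph{Rovella-like} if its eigenvalues are real and the sum of any negative one and any positive one is negative.

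A \emph{$C^3$ family} is a $C^3$ map $a\mapsto Y_a\in\fX^3(M)$ defined near $0\in\RR^\ell$. The attractor of $X$ is \emph{$k$-dimensionally persistent} if $X$ lies in a submanifold $\cP$ of codimension $k$ such that, for each $k$-parameter family crossing $\cP$ transversely at $a=0$, the set of $a$ for which $\Lambda_{Y_a}$ is transitive has density one at $0$. This is the notion of \cite{Ro,ACPP}, except that we only ask $\cP$ to be a $C^1$ submanifold of $\fX^3(M)$.

We have not been able to remove the second inequality in \eqref{eq:spec}. It allows $s_1$ to be Rovella-like, but it makes $s_1$ expand volume along $E^{cu}$. The contraction of volume, and the sinks we find, come from $s_0$.

\begin{question}
Is there a persistent attractor containing an equilibrium like $s_1$, with $u\ge2$ and $\alpha>\lambda_1+\dots+\lambda_u$?
\end{question}

In that case one would have to control a whole sphere of critical orbits, and it is not clear to us that finitely many parameters can suffice.

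\subsection{Organization of the text}

We construct $X$ in Section~\ref{sec:constr}. In Section~\ref{sec:unfold} we reduce each nearby flow to a map of $\TT^u$ and define $\cP^\pm$. In Section~\ref{sec:BC} we show that a recurrence condition on two orbits implies the conclusions of Theorem~\ref{thm:A}. We estimate the parameters which violate this condition in Section~\ref{sec:excl}, and we find the periodic attractors in Section~\ref{sec:sinks}. Appendix~\ref{app} contains the variant with two equilibria.

\section{The construction}\label{sec:constr}

We first define a flow in dimension $u+1$ which contains all the equilibria. Then we multiply it by a strong contraction and join its exit to its entrance.

\subsection{A gradient-like flow from a torus to a disk}\label{sec:Z}

Let $W_0=\TT^{u-1}\times\DD$, where $\TT=\RR/\ZZ$ and $\DD\subset\RR^2$ is the closed unit disk, with coordinates $(\vartheta_1,\dots,\vartheta_{u-1},\zeta)$. Its boundary is a torus $\TT^u$. Since $\TT^{u-1}$ embeds in $\RR^u$ as a hypersurface, $W_0$ embeds in $\RR^{u+1}$.

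On the $i$th circle take a vector field with exactly two zeros, linear near each of them: a sink at $0$ with eigenvalue $-\beta$, and a source at $1/2$. The eigenvalue of the source is $\lambda_0$ if $i=1$ and $(u+1)\beta$ if $i\ge2$. On $\DD$ take $\dot\zeta=-\beta\zeta$. The product field has a sink at the origin and saddles of all unstable dimensions $1,\dots,u-1$. Let $s_0$ be the saddle with $\vartheta_1=1/2$ and all other coordinates zero. The divergence at each of the other saddles is at least $\beta$.

Near the sink the field is $-\beta z$. After rescaling $z\in\RR^{u+1}$, this holds for $|z|\le3$. Write $z=r\omega$ with $\omega\in S^u$. Let $\Theta$ be a north-south vector field on $S^u$, linear in charts around its two zeros. We require that its source has eigenvalues $\lambda_1,\dots,\lambda_u$ and lies outside $\{\zeta=0\}$, and that its sink has all eigenvalues equal to $-1$. For $1/2\le r\le3$ replace the field by
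\[
\dot r=-\chi_1(r),\qquad\dot\omega=\chi_2(r)\Theta(\omega).
\]
Here $\chi_1=\alpha(r-1)$ and $\chi_2=1$ for $r\le3/2$; $\chi_1=\beta r$ and $\chi_2=0$ for $r\ge2$; and $\chi_1>0$, $\chi_2\ge0$ in between. Extend the field smoothly to $r<1/2$ in any way, and call it $Z$.

On the sphere $\{r=1\}$ there are a saddle $s_1$, with eigenvalues $\lambda_1,\dots,\lambda_u,-\alpha$, and a sink $o$. Let $B_o$ be a closed ball of small radius $r_0$ around $o$ in the linearizing chart, and set
\[
W=W_0\setminus\big(\{r<1-r_0/2\}\cup\inter B_o\big),\qquad\Delta=W\cap\partial B_o .
\]
The boundary of $W$ consists of the \emph{entrance} $\TT^u$, the \emph{side} contained in $\{r=1-r_0/2\}$, and the \emph{exit} $\Delta$, which is a closed $u$-dimensional disk. The following properties are immediate from the formulas and \eqref{eq:spec}, and they are $C^1$ open.
\begin{itemize}
\item[(Z1)] $Z$ points inward on the entrance and the side, and outward on the exit. Its zeros in $W$ are hyperbolic saddles, with no cycles. In each direction of time, every orbit leaves $W$ or converges to a zero.
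\item[(Z2)] The divergence is positive at every zero other than $s_0$. The stable manifold of every zero meets $\TT^u$.
\item[(Z3)] The two unstable separatrices of $s_0$ leave $W$ at interior points $v^+,v^-$ of $\Delta$.
\end{itemize}
The position of the source of $\Theta$ is used in (Z2) and (Z3): the unstable manifolds of the product saddles lie in $\{\zeta=0\}$.

For $x\in\TT^u$ let $\tau(x)\in(0,\infty]$ be the time at which the orbit of $x$ reaches $\Delta$, and let $T(x)$ be the point it reaches. The set $\cS=\{\tau=\infty\}$ is closed and has zero measure, since it lies in the stable manifolds of the saddles. The map $T:\TT^u\setminus\cS\to\Delta$ is an injective local diffeomorphism.

We place the origin of $\TT^u$ outside $\cS$. We also identify $\partial B_o$ minus a point with $\RR^u$, in such a way that $\Delta$ is a round ball centered at the origin and
\begin{equation}\label{eq:lattice}
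v^+,\ v^-,\ T(0)\in\ZZ^u .
\end{equation}

\subsection{The singular flow}\label{sec:X}

Let $L$ be a large integer, let $\kappa$ be large in terms of $L$, and let $\BB$ be the closed unit ball of $\RR^{m-u-1}$. Define $G:3(\Delta\times\BB)\to\TT^u\times\inter\BB$ by
\[
G(y,w)=\big(Ly\bmod\ZZ^u,\ \phi(y)e_1+\delta w\big),
\]
where $\phi$ is a linear form with small, rationally independent coefficients. If $y\ne y'$ have the same first image, then $y-y'$ lies in a finite subset of $L^{-1}\ZZ^u\setminus\{0\}$, on which $\phi$ does not vanish. Hence $G$ is an embedding for small $\delta>0$.

Consider the field $X_1=(Z,-\kappa w)$ near the compact set
\[
C_0=(W_0\setminus\inter B_o)\times4\BB\subset\RR^{u+1}\times\RR^{m-u-1}.
\]
The complement of $C_0$ in $\RR^m$ is connected, because $m-u-1\ge1$. The disk $3(\Delta\times\BB)$ and its image under $G$ lie in two disjoint faces of $C_0$. Join their centers by an arc outside $C_0$ and thicken the arc. By the disk theorem and the uniqueness of collars \cite[Chapter 8]{Hi}, we obtain an embedding
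\[
\jmath:3(\Delta\times\BB)\times[0,1]\to\RR^m
\]
which meets $C_0$ only at its ends, with $\jmath(\cdot,0)=\mathrm{id}$, $\jmath(\cdot,1)=G$, and $\jmath_*\partial_t=X_1$ near both ends. To match orientations we replace $w_1$ by $-w_1$ in $G$, if necessary.

Let $X$ equal $X_1$ near $C_0$ and $\jmath_*\partial_t$ on this tube. View $\RR^m$ as a chart of $M$ and extend $X$ smoothly to $M$. Let $U$ be the interior of
\[
(W\times\BB)\ \cup\ \jmath\{(p,t):p\in(1+t)(\Delta\times\BB),\ 0\le t\le1\}.
\]
The field $X$ points strictly inward along $\partial U$. So $U$ is a trapping region for all vector fields near $X$. The equilibria in $U$ are the zeros of $Z$ in $W\times\{0\}$, and they have the eigenvalues stated in Theorem~\ref{thm:A}.

From now on, $K$ and $K_i$ denote constants which depend only on the data of Section~\ref{sec:Z}. \emph{They do not depend on $L$, $\kappa$ or the perturbation.} Constants denoted by $C$ or $C_i$ may depend on all of these and on the family under consideration. We impose finitely many lower bounds on $L$, then choose $\kappa$, and finally choose $\cU$.

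\section{The unfolding of the vector field}\label{sec:unfold}

\subsection{Smooth stable foliation and the quotient map}

The disks parallel to $\BB$, in $W\times\BB$ and in the tube, form an $X$-invariant foliation. It extends by the flow to a slightly larger trapping region. Call its tangent bundle $E^s$.

Between two passages through the tube, an orbit spends a time bounded from below in $W\times\BB$. Hence $E^s$ is contracted at an exponential rate which tends to infinity with $\kappa$. The exponential rates of the induced cocycle $\overline{DX^t}$ on $TM/E^s$, and of its inverse, are bounded independently of $\kappa$. So for large $\kappa$ there is $t_0>0$ with $\|DX^{t_0}|E^s\|<1/2$ and
\begin{equation}\label{eq:bunch}
\|DX^{t_0}|E^s\|\cdot\|(\overline{DX^{t_0}})^{-1}\|\cdot\max\{1,\|DX^{t_0}\|\}^2<1/2,
\end{equation}
where the norms are suprema over the trapping region.

We use the $C^r$ section theorem \cite[Theorem 3.5]{HPS} with $r=2$. Suppose that a $C^2$ bundle map contracts fibers by a factor $k$ and covers an overflowing diffeomorphism whose inverse is $l$-Lipschitz. If $k\max\{1,l\}^2<1$, then its invariant section is $C^2$ and depends continuously on the map in the $C^2$ topology.

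By \eqref{eq:bunch}, this applies to the action of $DY^{-t_0}$ on planes near $E^s$, for every $Y$ in a $C^3$ neighborhood $\cU$ of $X$. We get an invariant $C^2$ bundle $E^s_Y$ near $\overline U$, which is uniformly contracted and dominated by $TM/E^s_Y$. It is tangent to the strong stable foliation; see \cite{AM} for this setting. Over $\Lambda_Y$, domination provides an invariant complement $E^{cu}_Y$. \emph{This gives item (2) of Theorem~\ref{thm:A} for all $Y\in\cU$.}

For a $C^3$ family we apply the same theorem to the field $(Y_a,0)$ on $M\times\RR^\ell$, after rescaling $a$ so that \eqref{eq:bunch} still holds. It follows that $E^s_{Y_a}$ is jointly $C^2$ in the point and the parameter.

For $z\in W$, let $\cF_Y(z)$ be the piece of strong stable leaf through $(z,0)$ which is a graph over $\BB$. Let $\pi_Y$ be the $C^2$ submersion sending $\cF_Y(z)$ to $z$. It takes the flow of $Y$ to the flow of a vector field $Z_Y$ on $W$. This field is $C^2$, because $Z_Y(z)$ is the projection of $Y(z,0)$ along $E^s_Y$.

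The passage through the tube takes the leaves over $\Delta$ into leaves of the cross-section $\Sigma_Y=\pi_Y^{-1}(\TT^u)$, in a time which is close to $1$ and constant on each leaf. It induces a $C^2$ map $g_Y:\Delta\to\TT^u$. As $Y\to X$, we have $Z_Y\to Z$ and $g_Y\to(y\mapsto Ly)$ in the $C^2$ topology. Along $C^3$ families both are jointly $C^2$. We shrink $\cU$ so that
\begin{equation}\label{eq:g}
\|Dg_Y-LI\|\le1,\qquad\|D^2g_Y\|\le1,
\end{equation}
and so that $Z_Y$ lies in the neighborhood given by Lemma~\ref{le:cross} below.

We usually omit $Y$, and write $T,\tau,\cS,v^\pm$ for the objects associated with $Z_Y$. The return map $R$ to $\Sigma_Y$ sends $\cF(x)$ into $\cF(f(x))$, contracting it by a factor at most $1/2$, where
\[
f=g\circ T:\TT^u\setminus\cS\to\TT^u .
\]
We call $c^\pm=g(v^\pm)$ the \emph{critical values}, and we write $J=|\det Df|$.

For $Y=X$, condition \eqref{eq:lattice} gives $c^\pm=0=f(0)$. For large $L$ this fixed point is repelling. \emph{For each $Y\in\cU$ we translate the coordinates of $\TT^u$ so that its continuation is the origin.}

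\subsection{Crossing near the equilibria}

\begin{lemma}\label{le:cross}
There are $\gamma\in(0,1)$ and $K$ such that, for every vector field in a $C^2$ neighborhood of $Z$, we have on $\TT^u\setminus\cS$
\begin{enumerate}
\item $\|D\tau\|,\ \|DT\|,\ \|(DT)^{-1}\|,\ \|D^2T\|\le Ke^{K\tau}$;
\item $e^{\gamma\tau}\le K\,|\det DT|\,\dist(T(\cdot),\{v^+,v^-\})^{\gamma-u}$.
\end{enumerate}
Along a jointly $C^2$ family, $\partial_a\tau$, $\partial_aT$ and $\partial_aDT$ are bounded by $Ce^{K\tau}$.
\end{lemma}

\begin{proof}
Item (1) and the last assertion follow from Gronwall's inequality for the first and second variational equations, and from transversality at the entrance and the exit.

For item (2), fix small isolating boxes around the zeros, in which $Z$ is linear, and fix a small $\sigma>0$. By (Z1), for all fields near $Z$, an orbit visits each box at most once and spends a uniformly bounded time outside the boxes. Let $\tau_0$ be the time spent in the box of $s_0$. There the divergence is at least $\lambda_0-u\beta-\sigma$. In the other boxes it is at least some $\gamma_1>0$, by (Z2). Liouville's formula gives
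\[
|\det DT|\ge K^{-1}\exp\big(\gamma_1(\tau-\tau_0)+(\lambda_0-u\beta-\sigma)\tau_0\big).
\]
In the box of $s_0$, the distance to the local unstable manifold, measured along the linear stable direction, decreases at rate at least $\beta-\sigma$. If $\tau_0$ is large, the orbit then follows a separatrix to the exit in bounded time, by (Z3). Thus
\[
\dist(T(x),\{v^+,v^-\})\le Ke^{-(\beta-\sigma)\tau_0},
\]
and this is trivial for bounded $\tau_0$. So the right side of (2) is at least a constant times
\[
\exp\big(\gamma_1(\tau-\tau_0)+(\lambda_0-(u+1)\sigma-\gamma\beta)\tau_0\big).
\]
For small $\sigma$ and $\gamma$ this is at least $e^{\gamma\tau}$.
\end{proof}

For a large constant $K_0\ge1$, define the \emph{depth} of $x\in\TT^u$ and the associated ball by
\[
\fd(x)=K_0(1+\tau(x)),\qquad B_x=B(x,e^{-\fd(x)}).
\]
On such balls we identify $f$ with any of its lifts to $\RR^u$. Along a family we write $f_a$, $\fd_a$, $J_a$ and $c^\pm(a)$.

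\begin{lemma}\label{le:local}
If $K_0$ is large, then for $x\notin\cS$ and $y,z\in B_x$
\begin{enumerate}
\item $|\fd(y)-\fd(x)|\le1$;
\item $Le^{-\fd(x)}|y-z|\le|f(y)-f(z)|\le Le^{\fd(x)}|y-z|$;
\item $|\log J(y)-\log J(z)|\le e^{\fd(x)}|y-z|$.
\end{enumerate}
For a $C^3$ family there is $C_1\ge1$ with the following property. Let $\fd(x)$ and $B_x$ refer to the parameter $a$, and let $|a'-a|\le e^{-\fd(x)}/C_1$. Then (1)--(3) hold with $\fd_{a'}(y)$, $f_{a'}$ and $J_{a'}$ in place of $\fd(y)$, $f$ and $J$, and
\[
\|\partial_af_{a'}(y)\|\le C_1e^{\fd(x)},\qquad 1/2\le J_{a'}(y)/J_a(x)\le2 .
\]
\end{lemma}

\begin{proof}
Integrate the bounds for $D\tau$ and $\partial_a\tau$ along a segment starting at $(a,x)$. For large $K_0$ and $C_1$, the function $\tau$ stays finite and changes by at most $1/K_0$. This proves (1). By Lemma~\ref{le:cross} and \eqref{eq:g}, on the same region
\[
\|Df\|,\|D^2f\|\le KLe^{K\tau(x)},\quad\|(Df)^{-1}\|\le KL^{-1}e^{K\tau(x)},\quad\|\partial_af\|,\|\partial_aDf\|\le Ce^{K\tau(x)}.
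\]
Hence $Df_a(x)^{-1}Df_{a'}(y)$ is as close to the identity as we wish, if $K_0$ and $C_1$ are large. All the remaining assertions follow from these bounds.
\end{proof}

By item (2), for $0<t\le e^{-\fd(x)}$ the map $f$ sends $B(x,t)$ diffeomorphically onto a set containing $B(f(x),Le^{-\fd(x)}t)$.

Let $\cL\varphi(z)=\sum_{f(x)=z}\varphi(x)/J(x)$ be the transfer operator, and set $\theta=\gamma/K_0<1$.

\begin{lemma}\label{le:transfer}
For $z\ne c^\pm$ we have
\[
\cL(e^{\theta\fd})(z)\le K+KL^{-\gamma}\sum_\pm\dist(z,c^\pm)^{\gamma-u}.
\]
\end{lemma}

\begin{proof}
Let $\tilde g:\Delta\to\RR^u$ be a lift of $g$. By \eqref{eq:g}, it is injective and $2L$-Lipschitz, with Jacobian at least $(L/2)^u$. So Lemma~\ref{le:cross}(2) gives
\[
\frac{e^{\theta\fd(x)}}{J(x)}\le KL^{-\gamma}\sum_\pm|\tilde g(T(x))-\tilde g(v^\pm)|^{\gamma-u}.
\]
Since $T$ is injective, distinct preimages $x$ of $z$ give distinct lifts $\tilde z=\tilde g(T(x))$ of $z$. They all lie within distance $KL$ of $\tilde g(v^\pm)$. The sum of $|\tilde z-\tilde g(v^\pm)|^{\gamma-u}$ over these lifts is at most $K(\dist(z,c^\pm)^{\gamma-u}+L^\gamma)$.
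\end{proof}

\subsection{The submanifolds $\cP^\pm$}

We define
\[
\cP^\pm=\{Y\in\cU:c^\pm(Y)=0\},\qquad\cP=\cP^+\cap\cP^- .
\]
Let $\Gamma_Y$ be the hyperbolic periodic orbit which corresponds to the fixed point $0$. In the fixed section $\TT^u\times\BB$, its local stable manifold is a graph $x=\varphi_Y(w)$, and the separatrices of $s_0$ first arrive at points $(x^\pm(Y),w^\pm(Y))$. Local invariant manifolds depend $C^1$ on $Y\in\fX^3(M)$. So $\cP^\pm$ is the zero set of the $C^1$ map
\[
\Phi^\pm(Y)=x^\pm(Y)-\varphi_Y(w^\pm(Y)).
\]
Smooth perturbations of $X$ supported in the tube, near the two separatrices, move $x^+$ and $x^-$ freely and independently without changing $\varphi_Y$. Thus $(\Phi^+,\Phi^-)$ is a submersion at $X$, and on all of $\cU$ after shrinking it. This shows that $\cP^\pm$ are submanifolds as in Theorem~\ref{thm:B}, and that there are transverse families of $C^\infty$ fields through $X$.

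Near the graph of $\varphi_{Y_a}$, flow to $\Sigma_{Y_a}$ and apply $\pi_{Y_a}$. This gives a $C^1$ function of $(a,x,w)$ which vanishes on the graph and has invertible derivative in $x$. Therefore \emph{a family with $Y_0\in\cP$ is transverse to $\cP^\pm$ at $0$ if and only if $Dc^\pm(0):\RR^\ell\to\RR^u$ is onto.}

\section{A Benedicks--Carleson condition in higher dimensions}\label{sec:BC}

Set
\[
A=2u+2,\qquad\epsilon=\frac{\theta}{36A},\qquad N=\epsilon\log L,\qquad S_n=\sum_{k=0}^{n-1}\fd\circ f^k,
\]
with $S_n=\infty$ if one of the first $n$ points of the orbit is in $\cS$. Note that $\epsilon<1/200$ does not depend on $L$, so $N$ is as large as we wish.

\begin{definition}
A vector field $Y\in\cU$ satisfies $(BC_n)$ if
\[
S_j(c^+)\le Nj\quad\text{and}\quad S_j(c^-)\le Nj\qquad\text{for all }0\le j\le n.
\]
It satisfies $(BC)$ if it satisfies $(BC_n)$ for all $n$.
\end{definition}

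There is $K_1$ such that $\fd(0)\le K_1$ for all $Y\in\cU$, and we take $N\ge K_1+1$. Then every $Y\in\cP$ satisfies $(BC)$. In particular, Theorem~\ref{thm:A} is a consequence of the next result, which we prove in this section.

\begin{theorem}\label{thm:BC}
If $Y\in\cU$ satisfies $(BC)$, then $\Lambda_Y$ satisfies items (1)--(3) of Theorem~\ref{thm:A}.
\end{theorem}

\subsection{Exponential moments of the depth}

Let $I_n=\int_{\TT^u}e^{\theta S_n}\,d\Leb$. This sequence is nondecreasing, and $I_0=1$. For $0<\rho\le1/2$ put
\[
p(n,\rho)=\min\Big\{n,\ \Big\lfloor2+\frac{\log(1/\rho)}{\log L}\Big\rfloor\Big\}.
\]
The following binding estimate holds for every $Y\in\cU$.

\begin{lemma}\label{le:bind}
For all $z\in\TT^u$, $n\ge0$ and $0<\rho\le1/2$,
\[
\int_{B(z,\rho)}e^{\theta S_n}\,d\Leb\le K\rho^u\exp\big(AS_{p(n,\rho)}(z)\big)\,I_n .
\]
\end{lemma}

\begin{proof}
We may assume that $S_{p(n,\rho)}(z)$ is finite. Write $B=B(z,\rho)$, $z_j=f^j(z)$ and $r_j=\rho L^je^{S_j(z)}$. Let $q$ be the first $j<n$ such that $r_j>e^{-\fd(z_j)}$, and let $q=n$ if there is none. The inequality holds as soon as $\rho L^j\ge1$. Hence $\min\{q+1,n\}\le p(n,\rho)$.

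By Lemma~\ref{le:local} and induction, for $j\le q$ the lift of $f^j$ maps $B$ injectively into $B(z_j,r_j)$. Moreover $S_q\le S_q(z)+q\le2S_q(z)$ on $B$. If $q=n$, this proves the lemma.

Suppose $q<n$. On $B$, the Jacobian of $f^q$ is at least
\[
\big(L^qe^{-S_q(z)}\big)^u=\big(r_qe^{-2S_q(z)}/\rho\big)^u .
\]
The projection of $B(z_q,r_q)\subset\RR^u$ to the torus has multiplicity at most $K(1+r_q)^u$. A change of variables gives
\[
\int_Be^{\theta S_n}\,d\Leb\le e^{2\theta S_q(z)}\cdot K\rho^u(1+r_q^{-1})^ue^{2uS_q(z)}\cdot I_{n-q}.
\]
Since $r_q^{-1}<e^{\fd(z_q)}$, this is at most $K\rho^ue^{AS_{q+1}(z)}I_n$.
\end{proof}

\begin{proposition}\label{pr:moment}
There is $K_2$ such that $(BC_{n-1})$ implies $I_n\le K_2^n$.
\end{proposition}

\begin{proof}
Let $0\le j\le n-1$. We have $I_{j+1}=\int\cL(e^{\theta\fd})\,e^{\theta S_j}\,d\Leb$. Apply Lemma~\ref{le:transfer} and decompose dyadically around $c^\pm$ to get
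\[
I_{j+1}\le KI_j+KL^{-\gamma}\sum_\pm\sum_{i\ge1}2^{i(u-\gamma)}\int_{B(c^\pm,2^{-i})}e^{\theta S_j}\,d\Leb .
\]
For $p=p(j,2^{-i})\le n-1$, the hypothesis and $A\epsilon\le\gamma/2$ give
\[
e^{AS_p(c^\pm)}\le e^{ANp}\le(2^iL^2)^{A\epsilon}\le2^{i\gamma/2}L^\gamma .
\]
By Lemma~\ref{le:bind}, $I_{j+1}\le KI_j+K\sum_{i\ge1}2^{-i\gamma/2}I_j\le K_2I_j$.
\end{proof}

Assume $(BC)$ for the rest of this section. Then $\Leb\{S_n>Nn\}\le K_2^ne^{-\theta Nn}$, which is summable for large $L$. By the Borel--Cantelli lemma,
\begin{equation}\label{eq:ae}
\text{for almost every $x$ we have }S_n(x)\le Nn\text{ for all large }n.
\end{equation}

\subsection{Hyperbolic times and the absolutely continuous measure}

We call $n\ge1$ a \emph{hyperbolic time} for $x$ if $S_n(x)<\infty$ and
\[
S_n(x)-S_{n-i}(x)\le2Ni\qquad\text{for all }1\le i\le n.
\]
If $S_n(x)\le Nn$, then at least $n/2$ of the times $1,\dots,n$ are hyperbolic. This is Pliss's argument: the running maximum of $k\mapsto2Nk-S_k(x)$ reaches $Nn$, and it increases only at hyperbolic times, by at most $2N$ each time.

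\begin{lemma}\label{le:hyp}
Let $n$ be a hyperbolic time for $x$, and write $x_k=f^k(x)$. Then the inverse branch of $f^n$ along this orbit is defined on the ball $B(x_n,\sqrt u)\subset\RR^u$. Its intermediate images lie in the balls $B_{x_k}$, $k<n$, and its final image lies in $B(x,L^{-n/2})$. The ratio of its Jacobians at any two points is at most $2$.
\end{lemma}

\begin{proof}
Put $t_i=\sqrt u\,L^{-i}e^{S_n(x)-S_{n-i}(x)}$. For $1\le i\le n$ and large $L$,
\[
t_ie^{\fd(x_{n-i})}\le\sqrt u\,L^{-i(1-4\epsilon)}\le L^{-i/2}.
\]
So $B(x_{n-i},t_i)\subset B_{x_{n-i}}$, and the image of this ball covers $B(x_{n-i+1},t_{i-1})$. This defines the branch. By Lemma~\ref{le:local}(3), the logarithm of its distortion is at most $2\sum_{i\ge1}L^{-i/2}\le\log2$.
\end{proof}

\begin{proposition}\label{pr:acip}
The map $f$ has an ergodic invariant probability $\nu$ which is equivalent to Lebesgue measure, and $\int\fd\,d\nu\le N$.
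\end{proposition}

\begin{proof}
Let $H_k$ be the set of points for which $k$ is a hyperbolic time. By \eqref{eq:ae} and Fatou's lemma, every measurable set $F$ satisfies
\begin{equation}\label{eq:freq}
\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\Leb(F\cap H_k)\ge\frac12\Leb(F).
\end{equation}
Let $Q=(0,1)^u\subset\TT^u$. By Lemma~\ref{le:hyp}, almost every point of $H_k$ lies in an open set $V$, of diameter at most $2L^{-k/2}$, which $f^k$ maps diffeomorphically onto $Q$ with distortion at most $2$. Two such sets are equal or disjoint, being images of inverse branches of $f^k$ on the connected set $Q$. Call their collection $\cV_k$.

It follows that $\cL^k1\ge\frac12\sum_{V\in\cV_k}\Leb(V)\ge\frac12\Leb(H_k)$ on $Q$. Let
\[
h_n=\frac1n\sum_{k=1}^n\cL^k1,\qquad h=\liminf_{n\to\infty}h_n .
\]
Then $h\ge1/4$ on $Q$ by \eqref{eq:freq}, and $\int h\,d\Leb\le1$. Since $\cL h_n\le\frac{n+1}nh_{n+1}$, Fatou's lemma gives $\cL h\le h$. The operator $\cL$ preserves integrals, so $\cL h=h$ almost everywhere. We let $\nu$ be the normalization of $h\Leb$.

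To prove ergodicity, let $F_0$ be an invariant set of positive measure, and let $\sigma>0$. Take a compact set $F\subset F_0$ with $\Leb(F)\ge\frac12\Leb(F_0)$ and an open set $O\supset F$ with $\Leb(O\setminus F)<\sigma$. By \eqref{eq:freq}, there are arbitrarily large $k$ with $\Leb(F\cap H_k)\ge\frac16\Leb(F_0)$. For such $k$, the elements of $\cV_k$ which meet $F$ are contained in $O$, and their total measure is at least $\frac16\Leb(F_0)$. So one of them satisfies
\[
\frac{\Leb(V\setminus F_0)}{\Leb(V)}\le\frac{6\sigma}{\Leb(F_0)}.
\]
Applying $f^k$ we get $\Leb(Q\setminus F_0)\le12\sigma/\Leb(F_0)$. As $\sigma$ is arbitrary, $F_0$ has full measure.

The bound on $\int\fd\,d\nu$ follows from \eqref{eq:ae} and the ergodic theorem.
\end{proof}

\subsection{The physical measure and its support}

\begin{proof}[Proof of Theorem~\ref{thm:BC}]
For each backward orbit $(x_{-n})_{n\ge0}$ of $f$, the sets $R^n(\cF(x_{-n}))$ are compact and nested, and they shrink to a point. This defines a measurable semiconjugacy from the natural extension of $(f,\nu)$ to $R$. We obtain an ergodic $R$-invariant probability $\hat\nu$ which projects to $\nu$. The return time is $\tau\circ\pi_Y+O(1)$, so it is $\hat\nu$-integrable. The normalized suspension $\mu$ of $\hat\nu$ is an ergodic invariant probability for the flow, giving no mass to the equilibria.

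\emph{The basin.} The basin of $\mu$ is invariant and is a union of strong stable leaves. It contains $\hat\nu$-almost every point. So it contains $\cF(x)$ for $\nu$-almost every $x$, that is, for Lebesgue almost every $x$. Since $\pi_Y$ is a submersion, the basin has full volume in $\Sigma_Y$. Every orbit in $U$ either meets $\Sigma_Y$ or lies in the stable manifold of a saddle. Hence the basin has full volume in $U$.

\emph{The exponents.} The exponents along $E^s_Y$ are negative, and the one along the flow is zero. At the returns to $\Sigma_Y$, the cocycle induced on $TM/(E^s_Y\oplus\RR Y)$ is identified with $Df$ by $D\pi_Y$. By Lemma~\ref{le:local} and \eqref{eq:ae}, for almost every $x$ and all large $n$,
\[
\|Df^n(x)^{-1}\|\le L^{-n}e^{S_n(x)}\le L^{-n/2}.
\]
The mean return time is finite, so the remaining $u$ exponents are positive.

\emph{The support.} Clearly $\supp\mu\subset\Lambda_Y$. Let $W'=\pi_Y(\supp\mu\cap\pi_Y^{-1}(W))$. This set is compact, contains $\TT^u$, and is forward invariant under $Z_Y$ within $W$. So it contains the union of the forward orbits of $\TT^u$, which is open in $W$ and, by (Z2), meets the stable manifold of each zero. By the inclination lemma, $W'$ also contains the unstable manifolds of all the zeros.

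Let $p\in\Lambda_Y$. There are arbitrarily large $t$ with $Y^{-t}(p)\in\pi_Y^{-1}(W)$. The backward $Z_Y$-orbit of the projection of such a point does not reach the side of $W$, because $\Lambda_Y$ lies in a small neighborhood of the compact set $\Lambda_X\subset U$. By (Z1) it reaches $\TT^u$ or converges to a zero. In both cases the projection belongs to $W'$, so the leaf of $Y^{-t}(p)$ contains a point of $\supp\mu$. The leaves are uniformly contracted and $t$ is arbitrarily large. Hence $p\in\supp\mu$.

Thus $\Lambda_Y=\supp\mu$. By ergodicity, $\Lambda_Y$ is the $\omega$-limit set of $\mu$-almost every point. It contains all the equilibria in $U$, since it is the maximal invariant set. This gives items (1) and (3), and item (2) was proved in Section~\ref{sec:unfold}.
\end{proof}

\section{Exclusion of parameters}\label{sec:excl}

Fix a family as in Theorem~\ref{thm:B}. Let $\Omega$ be the set of parameters in a small ball around $0$ which satisfy $(BC)$. Item (1) of Theorem~\ref{thm:B} is then Theorem~\ref{thm:BC}. Here we prove item (2).

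We treat one critical value at a time and write $c=c^\pm$. Let $\cE_n$ be the set of $a$ which satisfy $(BC_{n-1})$ and have $S_n(c(a))>Nn$, the sum being computed for $f_a$. Each small parameter outside $\Omega$ belongs to some $\cE_n$, for one of the two signs. By transversality there are linear coordinates
\[
a=(b,b')\in\RR^u\times\RR^{\ell-u}\qquad\text{with}\qquad\partial_bc(0)=I .
\]
A linear change of coordinates only affects the constant in item (2). We set
\[
\rho_n=e^{-9Nn}=L^{-9\epsilon n}.
\]

\subsection{Continuation of finite orbits}

\begin{lemma}\label{le:cont}
There are $r_*>0$ and $n_*$ such that the following holds for $n\ge n_*$ and $|a_1|\le r_*$. Let $x_0,\dots,x_j$ be an orbit of $f_{a_1}$, with $j\le n$, such that
\[
|x_0-c(a_1)|\le\rho_n\qquad\text{and}\qquad S_i(x_0)\le2Ni\quad\text{for all }i\le j.
\]
Then for $|a-a_1|\le3\rho_n$ there is an orbit $x_0(a),\dots,x_j(a)$ of $f_a$, depending $C^1$ on $a$, with $x_k(a_1)=x_k$ and $x_j(a)=x_j$, such that
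\begin{enumerate}
\item for $k<j$ we have $|x_k(a)-x_k|\le\frac12e^{-\fd_{a_1}(x_k)}$, and
\[
\fd_a(x_k(a))\ge\fd_{a_1}(x_k)-1,\qquad J_a(x_k(a))\le2J_{a_1}(x_k);
\]
\item $\|\partial_ax_0(a)\|\le1/4$ and $\|\partial_b(c-x_0)(a)-I\|\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\fd_k=\fd_{a_1}(x_k)$ and $S_k=S_k(x_0)$, so that $\fd_k\le S_j\le2Nn$ for $k<j$. For large $n$ we have $3\rho_n\le e^{-\fd_k}/C_1$, and Lemma~\ref{le:local} applies to $f_a$ on $B_{x_k}$. The image $f_a(B_{x_k})$ contains the ball of radius $e^{-4Nn}$ around $f_a(x_k)$, and
\[
|f_a(x_k)-x_{k+1}|\le3C_1\rho_ne^{\fd_k}.
\]
Starting from $x_j(a)=x_j$, define $x_k(a)$ as the preimage of $x_{k+1}(a)$ in $B_{x_k}$. The errors $e_k=|x_k(a)-x_k|$ satisfy
\[
e_k\le L^{-1}e^{\fd_k}\big(e_{k+1}+3C_1\rho_ne^{\fd_k}\big).
\]
By downward induction,
\begin{equation}\label{eq:err}
e_k\le3C_1\rho_ne^{2(S_j-S_k)}\le3C_1e^{-5Nn}.
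\end{equation}
For large $n$ we have $6C_1e^{-5Nn}<e^{-4Nn}$, so the preimage exists at each step. Item (1) follows from \eqref{eq:err} and Lemma~\ref{le:local}.

Differentiating $f_a^j(x_0(a))=x_j$ gives
\[
\partial_ax_0(a)=-\sum_{k=0}^{j-1}\big(Df_a^{k+1}(x_0(a))\big)^{-1}\,\partial_af_a(x_k(a)).
\]
The $k$th term has norm at most $C_1L^{-(k+1)}e^{S_{k+1}+\fd_k}\le C_1L^{-(k+1)/2}$. Choose $k_*$ so that the terms with $k\ge k_*$ add up to less than $1/8$.

For the first $k_*$ terms, recall that $f_a(0)=0$ for all $a$, and hence $\partial_af_a(0)=0$. If $r_*$ is small and $n_*$ is large, then $a$ and $x_0(a)$ are close to $0$, by \eqref{eq:err} and $c(0)=0$. So are the points $x_k(a)$ with $k<k_*$, and these terms also add up to less than $1/8$. Finally, $\|\partial_bc-I\|\le1/4$ near $0$.
\end{proof}

Because of the factor $\frac12$ in item (1), two sufficiently close orbits as in the lemma are continued by the same inverse branches of $f_a$. In particular, the continuation depends continuously on the orbit.

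\subsection{From phase space to parameter space}

\begin{proposition}\label{pr:excl}
Let $n$ be large, let $|a_0|\le r_*/2$, and suppose that $a_0$ satisfies $(BC_{n-1})$. Then for $0<\rho\le\rho_n$,
\[
\Leb\big(\cE_n\cap B(a_0,\rho)\big)\le C\rho^\ell K^ne^{-\theta Nn}\exp\big(AS_{p(n,\rho)}(c(a_0))\big),
\]
where the last sum is computed for $f_{a_0}$.
\end{proposition}

\begin{proof}
Fix $b'$, and let $\cE$ be the set of $b$ such that $a=(b,b')\in\cE_n\cap B(a_0,\rho)$. For $b\in\cE$, apply Lemma~\ref{le:cont} with $a_1=a$ and $j=n-1$ to the orbit $x_k=f_a^k(c(a))$. The continuation is defined on all of $B(a_0,\rho)$. We set $\Psi(b)=x_0(a_0)$, so that
\begin{equation}\label{eq:Psi}
f_{a_0}^{n-1}(\Psi(b))=f_a^{n-1}(c(a)).
\end{equation}

\emph{The image of $\Psi$.} By item (2) of the lemma, $\Psi(b)\in B(c(a_0),C_2\rho)$ for some $C_2\ge1$. We claim that $S_n(\Psi(b))\ge Nn-n$, the sum being computed for $f_{a_0}$. This is clear if $\fd_{a_0}(x_{n-1})>Nn$. Otherwise Lemma~\ref{le:local}, applied at $(a_0,x_{n-1})$, gives $\fd_{a_0}(x_{n-1})\ge\fd_a(x_{n-1})-1$. Each earlier term also decreases by at most $1$, by Lemma~\ref{le:cont}(1), and the claim follows from $a\in\cE_n$.

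By Chebyshev's inequality, Lemma~\ref{le:bind} and Proposition~\ref{pr:moment}, all applied to $f_{a_0}$,
\begin{equation}\label{eq:image}
\Leb(\Psi(\cE))\le C\rho^u\,e^{-\theta(N-1)n}K_2^n\exp\big(AS_{p(n,\rho)}(c(a_0))\big).
\end{equation}

\emph{$\Psi$ is injective.} Suppose $\Psi(b)=\Psi(\hat b)$. The two continuations agree at $a_0$, so they have the same terminal point. Since the maps $f_a$ are local diffeomorphisms, the set of parameters where they agree is open and closed in $B(a_0,\rho)$. Hence they give the same function $x_0(\cdot)$ on this ball. Now $c-x_0$ vanishes at both $(b,b')$ and $(\hat b,b')$. On the convex slice through these points its derivative is within $1/2$ of the identity. Thus $b=\hat b$.

\emph{The Jacobian of $\Psi$.} Near each $b\in\cE$, the map $\Psi$ is the restriction of the $C^1$ map obtained by applying a fixed inverse branch of $f_{a_0}^{n-1}$ to the right side of \eqref{eq:Psi}. Let $x_0(\cdot)$ be the continuation associated with $b$. Since $f_a^{n-1}(x_0(a))$ is constant in $a$, differentiating \eqref{eq:Psi} gives
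\[
Df_{a_0}^{n-1}(\Psi(b))\,D\Psi(b)=Df_a^{n-1}(c(a))\,\partial_b(c-x_0)(a).
\]
By Lemma~\ref{le:cont}, $|\det D\Psi(b)|\ge2^{-n}2^{-u}$.

The change of variables formula now yields $\Leb(\cE)\le2^{n+u}\Leb(\Psi(\cE))$. We conclude by using \eqref{eq:image} and integrating in $b'$.
\end{proof}

\begin{proof}[Proof of item (2) of Theorem~\ref{thm:B}]
Let $r$ be small and $|a|\le r$. Then $|c^\pm(a)|\le Cr$. On a fixed neighborhood of $0\in\TT^u$, Lemma~\ref{le:local} gives $\fd_a\le K_1+1\le N$ and $|f_a(x)|\le L^2|x|$. If $L^{3n}<1/r$, then $CrL^{2n}\le Cr^{1/3}$. So the first $n$ iterates of $c^\pm(a)$ stay in this neighborhood, and $a$ satisfies $(BC_n)$. Thus $\cE_n$ can meet $B(0,r)$ only if
\begin{equation}\label{eq:start}
L^{-n}\le r^{1/3},
\end{equation}
and in particular only if $n$ is large. For such $n$ there are two cases.

If $r\le\rho_n$, apply Proposition~\ref{pr:excl} with $a_0=0$ and $\rho=r$. Since $S_p(c(0))\le K_1n$ for $p\le n$, we get
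\[
\Leb(\cE_n\cap B(0,r))\le Cr^\ell K^ne^{-\theta Nn}.
\]

If $r>\rho_n$, cover $\cE_n\cap B(0,r)$ by at most $C(r/\rho_n)^\ell$ balls of radius $\rho_n$ centered at points $a_0$ of this set. We have $p=p(n,\rho_n)\le2+9\epsilon n\le n-1$. So $(BC_{n-1})$ and $9A\epsilon=\theta/4$ give $AS_p(c(a_0))\le2AN+\theta Nn/4$. Summing over the balls,
\[
\Leb(\cE_n\cap B(0,r))\le Cr^\ell K^ne^{-3\theta Nn/4}.
\]

We take $L$ so large that $K\le e^{\theta N/4}$. In both cases the bound is then at most $Cr^\ell L^{-\theta\epsilon n/2}$. Summing over the $n$ which satisfy \eqref{eq:start}, and over the two signs, we obtain $\Leb(B(0,r)\setminus\Omega)\le Cr^{\ell+\eta}$ with $\eta=\theta\epsilon/6$.
\end{proof}

\section{Periodic attractors near the selected parameters}\label{sec:sinks}

Here we prove item (3) of Theorem~\ref{thm:B}. We use the following theorem of Shilnikov; see \cite{Sh} and \cite[Chapter 13]{SSTC}.

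\begin{theorem}\label{thm:sh}
Let a hyperbolic equilibrium have exactly one eigenvalue $\lambda>0$, and let all its other eigenvalues have real part less than $-\lambda$. Suppose that one of its unstable separatrices forms a homoclinic loop. Then there is an attracting periodic orbit near the loop for every nearby vector field for which the loop splits inward, that is, for which the separatrix returns on the side of the local stable manifold from which it left.
\end{theorem}

The eigenvalue condition holds at $s_0$ for all $Y\in\cU$, by \eqref{eq:spec}.

Let $a_1=(b_1,b')\in\Omega$, which we may assume to satisfy $|a_1|\le r_*$, and let $c=c^+$. By (Z2), the stable manifold of $s_0$ for $Z_{Y_a}$ meets $\TT^u$ along a hypersurface. Fix a small compact piece $\cS_0(a)$ of it, depending continuously on $a$. Fix also a short segment $\{z_t:-1\le t\le1\}$ which crosses $\cS_0(a_1)$ transversely at an interior point.

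By $(BC)$, the point $c(a_1)$ has arbitrarily large hyperbolic times $n$. Lift the segment to the ball of Lemma~\ref{le:hyp} and pull it back. We obtain orbits $x_0^t,\dots,x_n^t=z_t$ of $f_{a_1}$, depending continuously on $t$, with
\[
|x_0^t-c(a_1)|\le L^{-n/2}<\rho_n/2,\qquad S_i(x_0^t)\le Ni+i\le2Ni\quad(i\le n).
\]
Let $x_0^t(a)$ be their continuations, given by Lemma~\ref{le:cont}. On the ball $|b-b_1|\le\rho_n$, the map
\[
b\mapsto c(b,b')-x_0^t(b,b')
\]
has derivative within $1/2$ of the identity, and its value at the center has norm less than $\rho_n/2$. By the contraction principle it has a unique zero $b(t)$, which depends continuously on $t$. So $a(t)=(b(t),b')$ is a path of parameters with
\[
|a(t)-a_1|\le\rho_n\qquad\text{and}\qquad f^n_{a(t)}\big(c(a(t))\big)=z_t .
\]

For large $n$, the points $z_{-1}$ and $z_1$ lie on opposite sides of $\cS_0(a)$ whenever $|a-a_1|\le\rho_n$. Hence there is $t_0$ such that $z_{t_0}\in\cS_0(a(t_0))$ and $t_0$ is accumulated by values of $t$ for which $z_t$ lies on the side of $\cS_0(a(t))$ leading to the separatrix through $v^+$. At $a(t_0)$ this separatrix forms a homoclinic loop in $U$, and for those nearby $t$ the loop splits inward. Theorem~\ref{thm:sh} provides an attracting periodic orbit in $U$.

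Since $\rho_n\to0$, this proves item (3). The maximal invariant set for these parameters contains both a periodic sink and equilibria, so it is not transitive. This completes the proof of Theorem~\ref{thm:B}.

\appendix
\section{An attractor with exactly two equilibria}\label{app}

\begin{proposition}
If $m\ge u+3$, then there is a closed $m$-dimensional manifold on which Theorems~\ref{thm:A} and~\ref{thm:B} hold with the following change: $s_0$ and $s_1$ are the only equilibria in $U$, so only the unstable dimensions $1$ and $u$ occur.
\end{proposition}

\begin{proof}
Replace the solid torus by $W_0=\TT^u\times[0,1]$, with entrance $\TT^u\times\{0\}$. Let $\chi$ be a radially nonincreasing bump function with small support around $0\in\TT^u$, equal to $1$ near $0$. Let $\upsilon:[0,1]\to\RR$ equal $1$ near the endpoints and have exactly two zeros $t_1<t_2$, near which it is affine with slopes $-\beta$ and $\lambda_0$. Consider the field
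\[
\dot x=-\beta\chi(x)x,\qquad\dot t=1-\chi(2x)(1-\upsilon(t)),
\]
which is vertical away from the support of $\chi$. Its only zeros are a sink $(0,t_1)$, with linear part $-\beta I$, and the saddle $s_0=(0,t_2)$. One separatrix of $s_0$ goes to the sink, and the other leaves through $\Delta'=\TT^u\times\{1\}$.

Modify the field near the sink as in Section~\ref{sec:Z}, placing the source of $\Theta$ off the $t$-axis. Then (Z1)--(Z3) hold with exit $\Delta\sqcup\Delta'$, with $v^+\in\Delta$ and $v^-=0\in\Delta'$. Choose a new origin on the entrance with $T(0)\in\Delta$, and coordinates on $\Delta$ with $v^+,T(0)\in\ZZ^u$.

Since $m-u-1\ge2$, we can regard $\mathbb C$ as a subspace of $\RR^{m-u-1}$. On $\Delta'\times3\BB$ use the solenoid map
\[
G(y,w)=\Big(Ly,\ \sum_{j=1}^u(4L)^{-j}e^{2\pi iy_j}+\delta w\Big).
\]
It is an embedding for small $\delta$: if $Ly=Ly'$ and $y\ne y'$, then the first index $j$ with $y_j\ne y_j'$ gives the dominant term in the difference of the sums. On $3(\Delta\times\BB)$ use the map of Section~\ref{sec:X}, translated by $e_1/2$ in the fiber, so that the two images are disjoint.

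Attach the two tubes abstractly, and define $X$ and $U$ as before, with $\Delta'\times(1+t)\BB$ as the section of the second tube at time $t$. Let $M$ be the double of a smooth compact neighborhood of $\overline U$, and extend $X$ to $M$.

The rest of the proofs use only (Z1)--(Z3), the bounds \eqref{eq:g}, and the fact that $c^\pm=0=f(0)$ for $X$. Two readings must be adjusted. In Lemma~\ref{le:cross}(2), the distance is taken to the point $v^\pm$ in the same component of the exit. In Lemma~\ref{le:transfer}, one lifts $g|\Delta'$ to the unit cube centered at $v^-$.
\end{proof}

\end{document}
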